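\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SL}{SL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\J}{\mathbf{j}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
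\calclayout

\begin{document}

\title[Zariski density for equations in $j,j',j''$]{A short proof of Zariski density for equations in $j$, $j'$ and $j''$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Existential closedness, $j$-function, Eisenstein series, quasimodular forms}
\subjclass[2020]{11F03, 11F11, 11U09}

\begin{abstract}
Aslanyan, Eterovi\'c and Mantova proved that an irreducible hypersurface in $\C^4$ contains a Zariski dense set of points of the form $(z,j(z),j'(z),j''(z))$, unless its first coordinate is constant or it is one of three explicit hyperplanes. We give a short proof of their theorem.

We replace $j,j',j''$ by the Eisenstein series $E_2,E_4,E_6$, and we treat the cusp as an ordinary point of the unit disc. This removes the zero estimates and the contour integrals of the original proof.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

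Polynomial equations in complex variables and the values of a classical transcendental function are expected to have solutions, unless they are overdetermined or conflict with the functional equations of that function. Precise forms of this expectation are called \emph{Existential Closedness} conjectures. Zilber formulated one for the exponential function \cite{Zil05}, and Aslanyan and Kirby \cite{AK22} proposed analogues for the modular $j$-function, with and without derivatives.

Without derivatives, a large family of systems was solved by Eterovi\'c and Herrero \cite{EH21}, and Aslanyan \cite{Asl26} has recently proved the conjecture for the extension of $j$ to both half-planes. Derivatives bring a new difficulty, since $j'$ and $j''$ are not invariant under $\SL_2(\Z)$. The case of one variable was settled by Aslanyan, Eterovi\'c and Mantova \cite{AEM25}, whose proof is the only one we know of. In this paper we give a much shorter one. Throughout, $\h$ is the upper half-plane.

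\begin{theorem}[{\cite[Theorem 1.2]{AEM25}}]\label{thm:main}
Let $F\in\C[X,Y_0,Y_1,Y_2]$ be a non-constant polynomial which is coprime to $Y_0(Y_0-1728)Y_1$ and has no irreducible factor in $\C[X]$. Then the points $(z,j(z),j'(z),j''(z))$, with $z\in\h$, at which $F$ vanishes are Zariski dense in the hypersurface $F=0$.
\end{theorem}

\begin{remark}
In \cite{AEM25} the last hypothesis is worded as $F\notin\C[X]$. The two wordings agree for irreducible $F$, which is the case treated in the proof there. For reducible $F$ the wording above is needed, as $F=XY_2$ shows. In fact none of the excluded factors can be allowed. A hyperplane $X=x_0$ contains at most one of the points in question. The points on $Y_0=0$, $Y_0=1728$ or $Y_1=0$ lie in a subvariety of codimension two, because $j'$ and $j(j-1728)$ vanish at the same points.
\end{remark}

We obtain Theorem~\ref{thm:main} by a change of coordinates from the following statement about Eisenstein series. Here the three exceptional hyperplanes give way to a single exception, the discriminant.

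\begin{theorem}\label{thm:eis}
Let $P\in\C[X,T_2,T_4,T_6]\setminus\C[X]$ be irreducible and not a constant multiple of $T_4^3-T_6^2$. Then the points $(z,E_2(z),E_4(z),E_6(z))$, with $z\in\h$, at which $P$ vanishes are Zariski dense in the hypersurface $P=0$.
\end{theorem}

The plan of the proof is taken from \cite{AEM25}. One transforms the equation by a suitable element of $\SL_2(\Z)$ and views it as a polynomial in $z$ with periodic coefficients. A zero of the leading coefficient then produces solutions, and eliminating $z$ shows that they are dense. Homogeneous equations are treated first. The simplification comes from three changes.

First, $E_4$ and $E_6$ have no common zero, even at the cusp. As a result we never compute an order of vanishing, and the elliptic points play no special role. One non-vanishing statement, Lemma~\ref{lem:orbit}, replaces the zero estimates of \cite[\S6]{AEM25}.

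Second, we solve for $q=\exp(2\pi iz)$ in terms of $z$, so that the cusp $q=0$ is handled like any other point of the unit disc. One application of Rouch\'e's theorem, in Lemma~\ref{lem:periodic}, replaces the asymptotic analysis and contour integration of \cite[\S4]{AEM25}. (That section also counts solutions and allows more general coefficients; we do not reprove those results.) The fixed point equation we use is a familiar device for exponential equations, see \cite{BM17,DFT18,AKM23}.

Third, the only global input we need is that a quasimodular form of positive weight has at least one zero, possibly at the cusp. This is Lemma~\ref{lem:zero}, whose proof is a shortened form of the compactness argument in \cite[\S7.1]{AEM25}. Much more is known about the zeroes of particular classes of quasimodular forms, see \cite{ES10,SS12,IR22,KS26}, but we use none of it.

The following example shows the method at work.

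\begin{example}
Consider the equation $j''(z)=0$. By the formulas in \S\ref{sec:prelim},
\[ j''=-\frac{2\pi^2}{3}\cdot\frac{E_4}{\Delta}\cdot f,\qquad\text{where } f=3E_4^3+4E_6^2-E_2E_4E_6 . \]
The form $f$ equals $6$ at the cusp, so by Lemma~\ref{lem:zero} it vanishes at some $\tau\in\h$. Since $E_4$ and $E_6$ have no common zero, $E_4(\tau)E_6(\tau)\neq0$. The substitution $z\mapsto-1/z$ turns the equation $f(z)=0$ into
\[ zf(z)-\frac{6}{\pi i}E_4(z)E_6(z)=0 . \]
The coefficient of $z$ vanishes at $\tau$ and the other coefficient does not. By Proposition~\ref{prop:criterion}, this is enough for Zariski density.
\end{example}

\subsection{Structure of the paper}
\begin{description}
\item[\S\ref{sec:prelim}] We list the classical facts we use and describe the change of coordinates.
\item[\S\ref{sec:criterion}] We solve equations with periodic coefficients and deduce a criterion for Zariski density.
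\item[\S\ref{sec:transforms}] We prove two lemmas, on modular transforms and on zeroes of quasimodular forms, which allow us to apply the criterion.
\item[\S\ref{sec:main}] We prove Theorems~\ref{thm:eis} and~\ref{thm:main}.
\end{description}

\section{Preliminaries}\label{sec:prelim}

Let $\D$ be the open unit disc. We write $\J=(j,j',j'')$, $\E=(E_2,E_4,E_6)$ and $\T=(T_2,T_4,T_6)$. The Eisenstein series are normalised so that $\E(z)=\e(\exp(2\pi iz))$, where $\e=(e_2,e_4,e_6):\D\to\C^3$ is holomorphic and $\e(0)=(1,1,1)$. We use the following classical facts; see \cite[\S\S2, 5]{Zag08} for the first three and \cite{Mah69} for the last.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E:transf} If $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, $w=cz+d$ and $\kappa=6/(\pi i)$, then
\[ \E(\gamma z)=\bigl(w^2E_2(z)+\kappa cw,\ w^4E_4(z),\ w^6E_6(z)\bigr). \]
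\item\label{E:delta} The function $\Delta=(E_4^3-E_6^2)/1728$ has no zero in $\h$, and $j=E_4^3/\Delta$. In particular, $e_4$ and $e_6$ have no common zero in $\D$.
\item\label{E:ram} Ramanujan's equations hold:
\[ \frac{E_2'}{2\pi i}=\frac{E_2^2-E_4}{12},\qquad \frac{E_4'}{2\pi i}=\frac{E_2E_4-E_6}{3},\qquad \frac{E_6'}{2\pi i}=\frac{E_2E_6-E_4^2}{2}. \]
\item\label{E:indep} The functions $E_2,E_4,E_6$ are algebraically independent over $\C$.
\end{enumerate}

From complex analysis we need Rouch\'e's theorem, the minimum modulus principle, and two further textbook results. \emph{Hurwitz's theorem} says that a locally uniform limit of zero-free holomorphic functions on a domain is zero-free or identically zero. \emph{Puiseux's theorem} \cite[Chapter 7]{Fis01} says that if $g(s,q)$ is holomorphic near $(0,q_0)$ and vanishes there, and $g(0,\cdot)\not\equiv0$, then $g(t^\ell,\psi(t))\equiv0$ for some integer $\ell\geq1$ and some function $\psi$, holomorphic near $0$, with $\psi(0)=q_0$.

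The link between $\E$ and $\J$ is the following well-known change of coordinates.

\begin{lemma}\label{lem:coordinates}
Let $U=\{T_4T_6(T_4^3-T_6^2)\neq0\}$ and $V=\{Y_0(Y_0-1728)Y_1\neq0\}$, both open in $\C^3$. There is an isomorphism of varieties $\Phi:U\to V$ such that $\Phi(\E(z))=\J(z)$ whenever $\E(z)\in U$.
\end{lemma}

\begin{proof}
By \ref{E:delta} and \ref{E:ram} we have $\Delta'=2\pi iE_2\Delta$ and $j'=-2\pi iE_4^2E_6/\Delta$. Taking the logarithmic derivative of the latter, we find that $\J=\Phi(\E)$, where $\Phi$ is given by
\[ Y_0=\frac{1728\,T_4^3}{T_4^3-T_6^2},\quad Y_1=-2\pi i\,\frac{T_6}{T_4}\,Y_0,\quad Y_2=2\pi i\left(\frac{T_2}{6}-\frac{2T_6}{3T_4}-\frac{T_4^2}{2T_6}\right)Y_1 . \]
Put $r=T_6/T_4$ and $s=T_6^2/T_4^3$, so that $T_4=r^2/s$ and $T_6=r^3/s$. The coordinates $(s,r,T_2)$ identify $U$ with $(\C\setminus\{0,1\})\times\C^\times\times\C$. Now $Y_0=1728/(1-s)$ maps $\C\setminus\{0,1\}$ isomorphically onto $\C\setminus\{0,1728\}$, while $Y_1=-2\pi iY_0r$, and $Y_2$ is an affine function of $T_2$ with nowhere vanishing slope. So $\Phi$ is an isomorphism onto $V$.
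\end{proof}

We end the section by naming the conclusion of Theorem~\ref{thm:eis}.

\begin{definition}
An irreducible $P\in\C[X,\T]$ has \emph{dense solutions} if for every $G\in\C[X,\T]$ not divisible by $P$ there is $z\in\h$ with $P(z,\E(z))=0$ and $G(z,\E(z))\neq0$.
\end{definition}

\section{A Criterion for Zariski Density}\label{sec:criterion}

We start with the one existence result for periodic equations that we need. The value $q_0=0$ is allowed.

\begin{lemma}\label{lem:periodic}
Let $f_0,\dots,f_n$ be holomorphic on $\D$, with $f_n\not\equiv0$. Suppose that $q_0\in\D$ is a zero of $f_n$ but not of all the $f_k$. Then there is a sequence of points $z_m\in\h$ such that the numbers $q_m=\exp(2\pi iz_m)$ satisfy
\[ \sum_{k=0}^n f_k(q_m)z_m^k=0,\qquad q_m\neq q_0,\qquad q_m\to q_0 . \]
\end{lemma}

\begin{proof}
The function $g(s,q)=\sum_kf_k(q)s^{n-k}$ vanishes at $(0,q_0)$, and $g(0,\cdot)=f_n\not\equiv0$. Let $\ell$ and $\psi$ be given by Puiseux's theorem. Since $g(\cdot,q_0)\not\equiv0$, the function $\psi$ is not constant. So, on a half-plane $\re z>R$ with $R$ large, $\varphi(z)=\psi(z^{-1/\ell})$ is holomorphic, takes values in $\D\setminus\{0,q_0\}$, tends to $q_0$ as $z\to\infty$, and satisfies
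\[ \sum_{k=0}^n f_k(\varphi(z))z^k=0 . \]
On this half-plane write $\varphi=\exp(2\pi iL)$ with $L$ holomorphic. As $\psi(t)$ is a power of $t$ times a function that does not vanish at $0$, we have $L(z)=O(\log|z|)$ as $z\to\infty$. Hence, for every large integer $m$, we have $|L(z)|<|z-m|$ on the circle $|z-m|=m/2$. By Rouch\'e's theorem there is a point $z_m$ inside this circle with
\[ z_m=m+L(z_m). \]
Then $\exp(2\pi iz_m)=\varphi(z_m)\in\D$, so $z_m\in\h$. Since $z_m\to\infty$, the assertions follow from the properties of $\varphi$.
\end{proof}

Eliminating $X$, as in \cite[\S5.2]{AEM25}, turns this into a density criterion.

\begin{proposition}\label{prop:criterion}
Let $P=\sum_{k=0}^np_k(\T)X^k$ be irreducible, with $p_n\neq0$. Suppose that there is $q_0\in\D$ such that $p_n(\e(q_0))=0$ but $P(X,\e(q_0))$ is not the zero polynomial. Then $P$ has dense solutions.
\end{proposition}

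\begin{proof}
The hypothesis forces $n\geq1$. Let $G$ be a polynomial not divisible by $P$. By Gauss's lemma $P$ and $G$ are coprime in $\C(\T)[X]$, so the ideal $(P,G)$ of $\C[X,\T]$ contains a non-zero $H\in\C[\T]$. By \ref{E:indep}, neither $p_n\circ\e$ nor $H\circ\e$ is identically zero.

Lemma~\ref{lem:periodic}, applied to $f_k=p_k\circ\e$, gives points $z_m$ with $P(z_m,\E(z_m))=0$. The zeroes of $H\circ\e$ do not accumulate at $q_0$, so $H(\E(z_m))=H(\e(q_m))\neq0$ for large $m$. For such $m$ we must have $G(z_m,\E(z_m))\neq0$.
\end{proof}

\section{Modular Transforms and Quasimodular Forms}\label{sec:transforms}

We give $T_k$ weight $k$ and $X$ weight $0$, and we call a polynomial \emph{homogeneous} if all its terms have the same weight.

\subsection{Modular transforms}

Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $c\neq0$, and put $W=cX+d$. The map
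\[ \sigma_\gamma(X,\T)=\left(\frac ac-\frac1{cW},\ W^2T_2+\kappa cW,\ W^4T_4,\ W^6T_6\right) \]
is an isomorphism from $\{X\neq-d/c\}$ onto $\{X\neq a/c\}$. By \ref{E:transf}, it sends $(z,\E(z))$ to $(\gamma z,\E(\gamma z))$. For non-zero $P\in\C[X,\T]$, the composite $P\circ\sigma_\gamma$ lies in $\C[W,W^{-1},\T]$. We multiply it by the power of $W$ that makes it a polynomial not divisible by $W$, and call the result $P^\gamma\in\C[X,\T]$. Two properties follow from the definition.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T:invariance} \emph{If $P\notin\C[X]$ is irreducible, then so is $P^\gamma$; and if $P^\gamma$ has dense solutions, then so does $P$.}

Indeed, $P$ remains prime after inverting $X-a/c$, so $P\circ\sigma_\gamma$ is prime in $\C[W,W^{-1},\T]$, and so $P^\gamma$ is prime in $\C[X,\T]$. Moreover, $\sigma_\gamma$ identifies dense open subsets of the hypersurfaces $P^\gamma=0$ and $P=0$, and it preserves the graph of $\E$.

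\item\label{T:leading} \emph{Let $P_N$ be the sum of the terms of $P$ of the largest weight $N$. If $P_N(a/c,\T)\neq0$, then, up to a non-zero constant factor, it is the leading coefficient of $P^\gamma$ as a polynomial in $X$.}

Indeed, expanding each monomial shows that $P\circ\sigma_\gamma$ equals $W^NP_N(a/c,\T)$ plus terms of lower degree in $W$.
\end{enumerate}

Let $q\in\D$. By \ref{E:delta}, the points $(w^4e_4(q),w^6e_6(q))$ with $w\in\C^\times$ trace out an irreducible curve in $\C^2$. Let $M_q\in\C[T_4,T_6]$ be the irreducible polynomial that vanishes on it, which is unique up to a constant factor. In particular, $M_0=T_4^3-T_6^2$.

\begin{lemma}\label{lem:orbit}
Let $q\in\D$ and suppose that $M_q$ does not divide $P\in\C[X,\T]$. Then there are matrices $\gamma$ as above, with infinitely many different values of $a/c$, for which $P^\gamma(X,\e(q))$ is not the zero polynomial.
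\end{lemma}

\begin{proof}
Write $\e(q)=(t_2,t_4,t_6)$. Since $M_q\nmid P$, there is $w\in\C^\times$ such that $P(X,T_2,w^4t_4,w^6t_6)$ is a non-zero polynomial in $X$ and $T_2$. Consider
\[ Q(x,y)=P\left(x-\frac1{yw},\ w^2t_2+\kappa yw,\ w^4t_4,\ w^6t_6\right)\in\C[x,y,y^{-1}]. \]
As $(x,y)$ ranges over $\C\times\C^\times$, the first two arguments of $P$ range over a dense subset of $\C^2$, so $Q\neq0$. Fix an integer $c>0$ with $Q(\cdot,c)\not\equiv0$. Then $Q(a/c,c)\neq0$ for all but finitely many integers $a$ coprime to $c$. For such $a$, take $\gamma\in\SL_2(\Z)$ with first column $(a,c)$. At the point where $cX+d=w$, the polynomial $P^\gamma(X,\e(q))$ equals $Q(a/c,c)$ times a power of $w$, which is not zero.
\end{proof}

\subsection{Zeroes of quasimodular forms}

The next lemma provides the point $q_0$ required in Proposition~\ref{prop:criterion}.

\begin{lemma}\label{lem:zero}
If $A\in\C[\T]$ is homogeneous of weight $N>0$, then $A\circ\e$ has a zero in $\D$.
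\end{lemma}

\begin{proof}
Suppose not, and let $\alpha=|A(1,1,1)|>0$. By the minimum modulus principle, every circle $|q|=r<1$ contains a point where $|A\circ\e|\leq\alpha$. So there are $z_m\in\h$ with $\im z_m\to0$ and $|A(\E(z_m))|\leq\alpha$.

Write $z_m=\gamma_m\tau_m$, where $\gamma_m\in\SL_2(\Z)$ has bottom row $(c_m,d_m)$, and where $|\re\tau_m|\leq1/2$ and $\im\tau_m\geq\sqrt3/2$. Then
\[ |c_m\tau_m+d_m|^2=\frac{\im\tau_m}{\im z_m}\to\infty . \]
In particular we may assume that $c_m\neq0$, and we put $u_m=d_m/c_m$. By \ref{E:transf} and homogeneity,
\[ g_m(z):=\frac{A(\E(\gamma_mz))}{(c_mz+d_m)^N}=A\left(E_2(z)+\frac{\kappa}{z+u_m},\ E_4(z),\ E_6(z)\right). \]
The first expression shows that $g_m$ has no zero in $\h$ and that $g_m(\tau_m)\to0$. Since $|z+u_m|\geq\im z$, the second shows that there is $y_0$ such that
\begin{equation}\label{eq:lower}
|g_m(z)|\geq\alpha/2\qquad\text{for all $m$ and all $z$ with }\im z\geq y_0 .
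\end{equation}
Therefore the $\tau_m$ stay in a compact subset of $\h$. Passing to a subsequence, we may assume that $\tau_m\to\tau\in\h$ and that $u_m$ converges in $\R\cup\{\infty\}$. Then $g_m$ converges locally uniformly on $\h$ to a function $g$ with $g(\tau)=0$, and $g\not\equiv0$ by \eqref{eq:lower}. This contradicts Hurwitz's theorem.
\end{proof}

\section{The Main Result}\label{sec:main}

\subsection{Homogeneous equations}

We first prove Theorem~\ref{thm:eis} for quasimodular forms.

\begin{proposition}\label{prop:homogeneous}
Let $B\in\C[\T]$ be irreducible, homogeneous, and not a constant multiple of $M_0$. Then $B$ has dense solutions.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:zero} there is $q\in\D$ with $B(\e(q))=0$.

Suppose first that $M_q\nmid B$. Lemma~\ref{lem:orbit} gives $\gamma$ such that $B^\gamma(X,\e(q))$ is not the zero polynomial. By \ref{T:leading}, the leading coefficient of $B^\gamma$ is a constant multiple of $B$, so it vanishes at $\e(q)$. Proposition~\ref{prop:criterion} and \ref{T:invariance} show that $B$ has dense solutions.

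Otherwise $B$ is a constant multiple of $M_q$. Then $q\neq0$, so $q=\exp(2\pi i\tau)$ with $\tau\in\h$, and by \ref{E:transf} the function $B\circ\E$ vanishes on the whole orbit $\SL_2(\Z)\tau$. Given $G$ not divisible by $B$, Lemma~\ref{lem:orbit} provides $\gamma$ such that $G^\gamma(X,\E(\tau))$ is not the zero polynomial. Choose $m\in\Z$ such that $\tau+m$ is not one of its roots. Since $\E(\tau+m)=\E(\tau)$, the point $z=\gamma(\tau+m)$ satisfies $G(z,\E(z))\neq0$ and $B(\E(z))=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:eis} and \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:eis}]
Let $P_N$ be as in \ref{T:leading}. We have $N>0$ because $P\notin\C[X]$, and $P_N(x,\T)=0$ for only finitely many $x\in\C$. Since $M_0\nmid P$, Lemma~\ref{lem:orbit} gives $\gamma$ such that
\[ P^\gamma(X,\e(0))\neq0\qquad\text{and}\qquad A:=P_N(a/c,\T)\neq0 . \]
By \ref{T:invariance} it suffices to show that $P^\gamma$ has dense solutions. By \ref{T:leading}, its leading coefficient is a constant multiple of $A$, which is homogeneous of weight $N>0$. Let $B$ be an irreducible factor of $A$; it is also homogeneous.

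If $B$ is a constant multiple of $M_0$, then $A(\e(0))=0$, and Proposition~\ref{prop:criterion} applies to $P^\gamma$ with $q_0=0$.

Otherwise $B$ has dense solutions by Proposition~\ref{prop:homogeneous}. If $B$ divides $P^\gamma$, then the two agree up to a constant factor and we are done. If it does not, there is $z\in\h$ with $B(\E(z))=0$ and $P^\gamma(z,\E(z))\neq0$. Then Proposition~\ref{prop:criterion} applies to $P^\gamma$ with $q_0=\exp(2\pi iz)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Treating the factors of $F$ one at a time, we may assume that $F$ is irreducible. Let $\Phi:U\to V$ be as in Lemma~\ref{lem:coordinates}. Since $F$ is coprime to $Y_0(Y_0-1728)Y_1$, the set $S=\{F=0\}\cap(\C\times V)$ is open and dense in $\{F=0\}$. Its preimage under $\mathrm{id}\times\Phi$ is $S'=\{P=0\}\cap(\C\times U)$ for some irreducible $P\in\C[X,\T]$.

As $S'$ is non-empty, $P$ is not a constant multiple of $M_0$. As $X$ is not constant on $S$, we have $P\notin\C[X]$. By Theorem~\ref{thm:eis}, the points $(z,\E(z))$ lying in $S'$ are Zariski dense in $S'$. Their images $(z,\J(z))$ are therefore Zariski dense in $S$, and hence in $\{F=0\}$.
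\end{proof}

\subsection{An example at the cusp}

The value $q_0=0$ cannot be dispensed with in the argument above.

\begin{example}
Under $\Phi$, the equation $(j')^6=(2\pi i)^6j^4(j-1728)^3$ corresponds to $\Delta(z)=1$. Each of its transforms has the form $(cz+d)^{12}\Delta(z)=1$, whose leading coefficient has no zero in $\h$. It does vanish at $q=0$, where the constant term $-1$ does not, and so Proposition~\ref{prop:criterion} applies.
\end{example}

\end{document}
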